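\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\BA{\mathbb A}
\def\OO{\mathbb O}
\def\cO{{\cal O}}
\def\cT{{\cal T}}
\def\s{\sigma}
\def\d{\delta}
\def\L{\Lambda}
\def\ra{\rightarrow}
\def\ch{{\rm ch}}
\def\im{{\rm im}\,}
\def\II{I\!I}
\newcommand\qed{{\hspace*{\fill} $\Box$}\medskip}
\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\rem{{\noindent {\em Remark}.}\hspace{2mm}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Degenerate secant varieties and the octonionic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study smooth projective varieties with degenerate secant varieties.
We show that the theorems of Barth and Larsen pass from such a variety to
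its secant variety, in a range which is sharp for the Severi varieties.
We then prove that the secant defect is at most eight, the value attained
by the Cayley plane, under the condition with which Landsberg attached a
Clifford module to the second fundamental form. Under that condition this
answers a question of Lazarsfeld and Van de Ven.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

\subsection{The second row of the magic square}

Let $X\subsetneq\PP^N=\PP V$ be a smooth irreducible complex projective
variety of dimension $n$, not contained in a hyperplane. Let $\s=\s(X)$ be
its secant variety and
$$\d=2n+1-\dim\s$$
its {\it secant defect}. We call $\s$ {\it degenerate} if $\d>0$ and
$\s\ne\PP^N$. In that case $\d\le n/2$ by a theorem of Zak \cite{zak}, and
equality characterizes the Severi varieties $\BA\PP^2$, which form the
second row of the geometric magic square of Landsberg and Manivel
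\cite{lm}:

\begin{center}\begin{tabular}{lcccc}
$X$ & $v_2(\PP^2)$ & $\PP^2\times\PP^2$ & $G(2,6)$ & $\OO\PP^2$\\
secant defect & $1$ & $2$ & $4$ & $8$\\
tangential projection & $Q^1$ & $Q^2$ & $Q^4$ & $Q^8$\\
rank of the Gauss map of $\s$ & $2$ & $4$ & $8$ & $16$
\end{tabular}\end{center}

The defect is the dimension of the composition algebra $\BA$, and the row
stops with the octonions. No smooth variety, of any dimension, is known to
have a degenerate secant variety with $\d>8$. Whether one exists is a
question of Lazarsfeld and Van de Ven \cite{lv}; see also \cite{lm2}.

Landsberg \cite{lan} looked for the algebra in the second fundamental form
$\II_x$ at a general point $x$. Let $Z_x$ be the closure of the image of
the quadratic map $v\mapsto\II_x(v,v)$. Its projectivization is the image
of $X$ under projection from the tangent space at $x$. Consider the
following condition.

\medskip
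\noindent (L)\quad {\em For general $x$, the variety $\PP Z_x$ is a cone,
with a possibly empty vertex, over a variety whose Gauss map is
generically finite.}
\medskip

When $\s$ is a hypersurface and (L) holds, a quotient of $T_xX$ is a
Clifford module (\cite{lan}, Theorem 6.26). Russo \cite{rus} proved a
divisibility property for varieties with quadratic entry loci, which Nash
\cite{nash} derived from this module when the vertex is empty. Such
restrictions bound $\d$ in terms of $n$. They cannot give an absolute
bound, since every Clifford module comes from a singular variety
satisfying (L), see \S 5.2.

\subsection{The bound, and the topology of secant varieties}

We show that smoothness singles out the octonions.

\begin{theo}\label{main}
Let $X$ be smooth, with degenerate secant variety, and suppose that {\rm
(L)} holds. Then $\d\le 8$. If $\d\ge 7$, then the base of the cone
$\PP Z_x$ has dimension $8$ and the Gauss map of $\s$ has rank $16$, as
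for the Cayley plane.
\end{theo}

There is no assumption on the dimension of the vertex, on the codimension
or the singularities of $\s$, or on the degree of the entry loci. We have
not been able to remove (L), so we do not answer the question of
Lazarsfeld and Van de Ven in full. In \S 5.2 we indicate what is missing.

The second result does not need (L). Let
$$\TT=\{(x,p)\in X\times\PP^N\mid p\ \text{lies in the embedded tangent
space to $X$ at}\ x\}.$$
If $\d>0$, the second projection $\pi$ maps $\TT$ onto $\s$ by the theorem
of Fulton and Hansen \cite{fh}. Its general fiber $F_p\subset X$, the {\it
tangent entry locus} of $p$, is smooth of dimension $\d-1$.

\begin{theo}\label{barth}
Let $X$ be smooth with $\d>0$, and let $\s^\nu$ be the normalization of
$\s$.
\begin{enumerate}
\item $IH^i(\s,\QQ)\simeq H^i(\PP^N,\QQ)$ for $i<\d$.
\item If $\d\ge 3$, then $\s^\nu$ is $\QQ$-factorial, with class group of
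rank one. If moreover $F_p$ is connected, the class group is generated by
the hyperplane class.
\item The fibers of $\pi$ have dimension $\d-1$ outside a closed subset of
$\TT$ of codimension at least $\d/2$.
\end{enumerate}
\end{theo}

For the topology of secant varieties in the opposite situation, where the
embedding is sufficiently positive, see \cite{cdor}.

To prove Theorem \ref{main} we compute the normal bundle of the family of
entry loci in two ways, and restrict the resulting identity of Chern
characters to the part of $\TT$ lying over a curve in $\s$. In degree
three it determines the rank of the Gauss map of $\s$, and in degree four
it is contradictory. The closest argument we know is that of Fedorov
\cite{fed}, who combines Barth's theorem with a Chern character identity
on the conormal variety to study smooth varieties with smooth duals. There
both projections are projective bundles. Here the fibers of $\pi$ are
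unknown and they degenerate, and most of the work, in \S 3 and \S 4, goes
into controlling this.

\subsection{Notation}

$\PP V$ is the space of lines in $V$, and $\hat Y\subset V$ is the cone
over $Y\subset\PP V$.

$\hat T\subset V\otimes\cO_X$ is the bundle of affine tangent spaces, of
rank $n+1$, and $E=(V\otimes\cO_X)/\hat T$. We regard the second
fundamental form as a map $\II:S^2\hat T\ra E(-1)$, so that $Z_x$ is a
cone in $E_x$. Its {\it vertex} $E_{0,x}$ is the largest linear subspace
such that $Z_x+E_{0,x}=Z_x$. Condition (L) says that the fiber of the
Gauss map of $Z_x$ through a general point $z$ is $E_{0,x}+\CC z$.

On $\TT=\PP\hat T$ we let $h$ and $\xi$ denote the hyperplane classes of
$x$ and $p$. We usually omit pull-backs from the notation. A {\it
subbundle} is a subsheaf with locally free quotient.

From \S 3 on, $\s$ is degenerate.

\section{The tangent map}

\subsection{Subvarieties of small codimension}

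A general projection embeds $X$ in a projective space of dimension
$2n+1-\d$. The theorems of Barth and Larsen \cite{bar,lar} therefore give
\begin{equation}\label{BL}
H^i(X,\ZZ)\simeq H^i(\PP^N,\ZZ)\quad\text{for } i<\d,
\end{equation}
and ${\rm Pic}\,X=\ZZ h$ if $\d\ge 3$. As $\TT$ is a projective bundle
over $X$, its cohomology in degrees less than $\d$ consists of the
polynomials in $h$ and $\xi$.

\begin{lemm}\label{small}
Let $2j<\d$.
\begin{enumerate}
\item Every subvariety of codimension $j$ in $X$ meets the general $F_p$.
\item If $Y\subset\TT$ is irreducible of codimension $j$, then $\pi(Y)$
has codimension at most $j$ in $\s$.
\item If $\d\ge 3$, a divisor on $\TT$ whose support does not dominate
$\s$ is linearly equivalent to a multiple of $\xi$.
\end{enumerate}
\end{lemm}

\proof A subvariety as in 1 has class a positive multiple of $h^j$, and
$\dim F_p\ge j$.

For 2, write $[Y]=\sum a_ih^i\xi^{j-i}$. Let $i$ be the largest index with
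$a_i\ne 0$, and let $s=\dim\s$. Since $\xi^{s+1}=0$,
$$[Y]\cdot\xi^{s-j+i}h^{\d-1-i}=a_i\,\xi^sh^{\d-1}\ne 0.$$
Hence $\dim\pi(Y)\ge s-j$.

A divisor as in 3 has class $ah+b\xi$ and misses $F_p$, so $a=0$. \qed

\subsection{Proof of Theorem \ref{barth}}

By the decomposition theorem \cite{bbd}, $R\pi_*\QQ$ is a direct sum of
shifted intersection complexes of semi-simple local systems. Over an open
subset of $\s$, the class $h^j$ spans a constant summand of
$R^{2j}\pi_*\QQ$ for $0\le j\le\d-1$. Thus
$$b_i(\TT)\ge\sum_{j=0}^{\d-1}\dim IH^{i-2j}(\s,\QQ).$$
Let $i<\d$. By (\ref{BL}), the left hand side is zero if $i$ is odd and
$i/2+1$ if $i$ is even. In the even case the right hand side has $i/2+1$
nonzero terms, because of the powers of the hyperplane class. So each of
them equals one, which proves 1.

Let $\TT\ra\tilde\s\ra\s^\nu$ be the Stein factorization. A prime divisor
$\Delta\subset\tilde\s$ is the image of a prime divisor $D\subset\TT$, and
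$D\in|b\xi|$ for some $b$ by Lemma \ref{small}. Every section of
$\cO(b\xi)$ comes from $\tilde\s$. So $D$ is the pull-back of a Cartier
divisor in $|\cO_{\tilde\s}(b)|$. This divisor is supported on $\Delta$,
and it has multiplicity one because $D$ is reduced. Hence the hyperplane
class generates the class group of $\tilde\s$. Pushing forward by the
finite map $\tilde\s\ra\s^\nu$, which is an isomorphism when $F_p$ is
connected, we obtain 2.

Finally, let $Y$ be a component, of codimension $j$, of the locus where
the local fiber dimension of $\pi$ is at least $\d$. The general fiber of
$Y\ra\pi(Y)$ has dimension at least $\d$, so $\pi(Y)$ has codimension at
least $j+1$. By Lemma \ref{small}, $2j\ge\d$. \qed

\rem The three ranges are sharp. Let $X=\BA\PP^2$ with $\d=m=2,4,8$. The
desingularization of $\s$ in \cite{lm}, \S 7.1, is a $\PP^{m+1}$-bundle
over a copy of $X$, and its nontrivial fibers are quadrics $Q^m$ lying
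over $X$. Its direct image is the sum of the intersection complex and of
the $\QQ_X[-2j]$, $1\le j\le m$. Therefore
$$IH^i(\s,\QQ)\simeq H^i(X,\QQ)\oplus H^{i-2m-2}(X,\QQ),$$
which has dimension two for $i=m$. For $m=2$, the cubic $\s$ is not
$\QQ$-factorial. For $G(2,5)\subset\PP^9$, where $\d=4$, the pairs of
points joined by a line of $X$ give equality in 3.

\section{The Gauss map of the secant variety}

\subsection{A square root}

Let $\s^\circ$ be a dense open subset of the smooth locus of $\s$, over
which $\pi$ is smooth and on which the Gauss map has constant rank. Let
$\TT^\circ=\pi^{-1}(\s^\circ)$, and let $X^\circ$ be its image in $X$.
This is an open subset which contains the whole of $F_p$ for every
$p\in\s^\circ$.

For $p\in\hat\s^\circ$, let $\L_p\subset T_p\hat\s$ be the kernel of the
differential of the Gauss map. The fibers of a Gauss map are linear
\cite{gh,zak}, so $\L_p$ is also the fiber through $p$. Put
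$R_p=T_p\hat\s/\L_p$. Its dimension is the rank of the Gauss map, which is
positive since $\s$ is not linear.

For $m\in\L_p$, define $J_m\in{\rm End}(R_p)$ by extending $m$ to a local
section of $\L$ and setting
$$J_m(w)=\partial_wm\mod\L_p,\qquad w\in T_p\hat\s .$$
The derivative is tangent to $\hat\s$, because $m$ is in the kernel of the
second fundamental form of $\hat\s$. It lies in $\L_p$ when $w$ does,
because $\L$ is constant along the Gauss fibers. The map $m\mapsto J_m$ is
linear, and $J_p={\rm Id}$. For any holomorphic family of pairs $(p,m)$
with $m\in\L_p$,
\begin{equation}\label{dm}
dm\equiv J_m(dp)\mod\L_p .
\end{equation}

The point of the next proposition is that it holds on all of $\TT^\circ$,
and so along complete entry loci, where $x$ need not be general in $X$.

\begin{prop}\label{exact}
Let $(x,p)\in\TT^\circ$, and let $R_x$ be the image of $\hat T_x$ in
$R_p$. Then $x\in\L_p$, and
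$$\ker J_x=\im J_x=R_x .$$
The isomorphism $R_p/R_x\ra R_x$ induced by $J_x$ has inverse
$\II(p,\cdot)$. In particular $\dim R_p=2r$ is even, and $\dim R_x=r>0$.
\end{prop}

\proof Let $\phi(u)$, $u\in\CC^{n+1}$, be a local parametrization of
$\hat X$, and denote directional derivatives by subscripts. The points of
$\TT$ are represented by $x=\phi(u)$, $p=\phi_v(u)$. Put
$x_\pm=\phi(u\pm tv)$ and
$$m=\frac{x_++x_-}{2}=\phi+\frac s2\phi_{vv}+\cdots,\qquad
p=\frac{x_+-x_-}{2t}=\phi_v+\frac s6\phi_{vvv}+\cdots ,$$
where $s=t^2$. These are holomorphic functions of $(u,v,s)$, and
$p\in\hat\s^\circ$ near the given point.

For general values of the parameters, Terracini's lemma shows that
$T_p\hat\s=\hat T_{x_+}+\hat T_{x_-}$, and that this space is constant
along the secant line. So $x_\pm\in\L_p$. By continuity, $m\in\L_p$ for
all values of the parameters. Let $J=J_m$. Since $x_\pm=m\pm tp$, we have
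$J_{x_\pm}=J\pm t$.

Fix $t\ne 0$, so that $x_+$ and $x_-$ can be moved independently. Moving
$x_-$ alone, we see from (\ref{dm}) that $J+t$ kills the image of
$\hat T_{x_-}$. Similarly $J-t$ kills the image of $\hat T_{x_+}$. In
general these images span $R_p$. Hence, identically in $(u,v,s)$,
$$J^2=s\,{\rm Id}.$$
At $s=0$ we have $J=J_x$ and $J^2=0$. Differentiating with respect to $s$
in a local trivialization of $R$ gives $J'J+JJ'={\rm Id}$. Therefore
$\ker J_x=\im J_x$.

Along $s=0$, let $(du,dv)=(a,b)$. Then $dx=\phi_a$ and
$dp=\phi_{va}+\phi_b$, so (\ref{dm}) reads
$$J_x(\phi_{va}+\phi_b)\equiv\phi_a\mod\L_p .$$
As $\pi$ is smooth at $(x,p)$, the vectors $\phi_{va}+\phi_b$ fill
$T_p\hat\s$. Thus $\im J_x=R_x$. The class of $\phi_{va}$ in $E_x$ is
$\II(p,\phi_a)$, which gives the inverse. \qed

It follows that on $\TT^\circ$ the spaces
$$S=\L\cap\hat T,\qquad G=(\L+\hat T)/\hat T$$
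form subbundles of $\hat T$ and $E$, and that $G=\II(p,S)$. Since $p\in
S$, the vector $z=\II(p,p)$ belongs to $G$. Globally, $z$ is a morphism
\begin{equation}\label{z}
z:\cO(h-2\xi)\ra E\qquad\text{on }\TT .
\end{equation}

\subsection{The vertex}

\begin{prop}\label{vertex}
Assume {\rm (L)}. The vertices $E_{0,x}$ extend to a subbundle $E_0$ of
$E$ on $X^\circ$, and $G=E_0\oplus\CC z$ at every point of $\TT^\circ$,
with $z\neq 0$. In the part of $\TT$ lying over $X^\circ$, the locus where
$z\in E_0$ has codimension at least two.
\end{prop}

\proof Let $(x,p)$ be general. Then
$T_zZ_x=\II(p,\hat T_x)=T_p\hat\s/\hat T_x$. So the composition of
$p\mapsto\II(p,p)$ with the Gauss map of $Z_x$ is the restriction to
$\hat T_x$ of the Gauss map of $\hat\s$. The kernel of its differential is
$S$. Hence the Gauss fiber of $Z_x$ through $z$ is $\II(p,S)=G$, and (L)
says that $G=E_{0,x}+\CC z$.

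Now let $(x,p)$ be any point of $\TT^\circ$. When $p$ moves in $\hat T_x$,
the space $G$ moves in the fixed space $E_x$. The derivative of this
motion is a morphism of bundles on $\TT^\circ$, with fibers
$$\mu:G\ra{\rm Hom}(\hat T_x,E_x/G).$$
We have $\mu(z)=2\II(p,\cdot)$, which has rank $r>0$ by Proposition
\ref{exact}. At a general point $\mu$ kills $E_{0,x}$, which does not
depend on $p$, so $\mu$ has rank one there. Therefore $\mu$ has rank one
everywhere, and $G=\ker\mu\oplus\CC z$.

The subbundle $\ker\mu$ is constant along the general fiber of the smooth
surjection $\TT^\circ\ra X^\circ$. It is then constant along every fiber,
because $\TT^\circ\times_X\TT^\circ$ is irreducible. So it descends to a
subbundle $E_0$ on $X^\circ$.

Suppose that $z\in E_0$ along a prime divisor. This divisor misses
$\TT^\circ$, so it is not the inverse image of a divisor of $X^\circ$.
Hence it dominates $X$. For general $x$, the components of the quadratic
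map $\hat T_x\ra E_x/E_{0,x}$ then have a common factor, and the closure
of its image is a linear space. Thus $Z_x$ is linear and equal to its
vertex, contradicting $z\notin E_{0,x}$. \qed

\section{Normal bundles of entry loci}

In this section we assume (L) and work over $X^\circ$.

\subsection{The general fibers}

Let $N$ be the normal bundle of $\TT$ in $\PP^N\times\PP^N$. It is an
extension
$$0\ra E(\xi)\ra N\ra E(h)\ra 0 .$$
In the notation of \S 3.1, its fiber is the quotient of $V\oplus V$ by the
vectors $(\phi_a,\phi_{va}+\phi_b)$.

Let $g(u)$ be a local function on $\hat X$ with values in $V$, whose class
modulo $\hat T$ lies in $E_0$. The classes in $N$ of
$$(0,g)\qquad\text{and}\qquad(g,g_v)$$
depend only on $g$ modulo $\hat T$. By the Leibniz rule, as $g$ varies
they span a subbundle $N_0\subset N$, which is an extension of $E_0(h)$ by
$E_0(\xi)$. We also consider the two local sections of $N$ given by
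$$q_1=(0,\phi_{vv}),\qquad q_2=(\phi_{vv},\tfrac13\phi_{vvv}).$$

By Proposition \ref{exact}, $F_p\subset\PP\L_p$ for $p\in\s^\circ$. The
normal bundle of this inclusion maps to $N$, and its image $N_\L$ consists
of the classes of the vectors $(m,0)$ with $m\in\L_p$.

\begin{lemm}\label{generic}
On $\TT^\circ$ we have $N_\L=N_0\oplus\CC q_1\oplus\CC q_2$.
\end{lemm}

\proof The image of $N_\L$ in $E(h)$ is $G(h)$. The kernel comes from the
vectors $m=\phi_a\in S$, and for these $(\phi_a,0)\equiv(0,-\phi_{va})$.
As $\II(p,S)=G$, we see that $N_\L$ is an extension of $G(h)$ by $G(\xi)$.
Since $G=E_0\oplus\CC z$, it remains to check that $N_\L$ contains $q_2$
and the vectors $(g,g_v)$.

Consider the functions $m$, $p$ of $(u,v,s)$ from the proof of Proposition
\ref{exact}. Their derivative with respect to $s$ at $s=0$ is $q_2/2$.
Because $\pi$ is smooth, we can add to $\partial/\partial s$ a vector
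tangent to $s=0$ so that $dp=0$. This does not change the class in $N$,
and then $dm\in\L_p$ by (\ref{dm}). So $q_2\in N_\L$.

As $z\in G$, there is a $b$ with $\phi_{vv}+\phi_b\in\L_p$. Using again
that $\pi$ is smooth, we find an arc $(u,v)(\epsilon)$ with initial
velocity $(v,b)$, along which $p$ stays in the fixed space $\L_p$. Along
this arc $E_0\subset G$, so we can write $g=w+\phi_a$, with
$w(\epsilon)\in\L_p$ and $a(\epsilon)$ holomorphic. Differentiating at
$\epsilon=0$,
$$(g,g_v)=(w,0)+(0,w')+(\phi_a,\phi_{va}+\phi_{a'}).$$
The first two terms belong to $N_\L$, and the last is zero in $N$. \qed

\subsection{The special fibers}

Let $\nu:\s^\nu\ra\PP^N$ be the natural map; $\pi$ factors through it. We
choose an open subset $\s'\subset\s^\nu$ containing $\s^\circ$, with
complement of codimension at least two, such that:
\begin{itemize}
\item $\s'$ is smooth, and $\L$ extends to a subbundle of
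$V\otimes\cO_{\s'}$;
\item locally on $\s'$, the elementary divisors of $d\nu$ are
$\theta,1,\ldots,1$, where $\theta$ is an equation of a possibly empty
Cartier divisor $\Delta$.
\end{itemize}
The second property can be arranged because the finite map $\nu$ is
generically an immersion on each divisor. It implies that the torsion
subsheaf $\cT$ of the cokernel of $d\nu$ is a line bundle on $\Delta$.

Let $\TT'\supset\TT^\circ$ be the open subset of $\TT$ lying over
$X^\circ$ and over $\s'$. We have embeddings of smooth varieties
$$\TT'\subset\PP\L\subset\PP^N\times\s' .$$
Let $M$ and $\tilde N$ be the normal bundles of $\TT'$ in the second and
third of them. Then $M$ is a subbundle of $\tilde N$, and there is an
exact sequence
$$0\ra\tilde N\ra N\ra\pi^*{\rm coker}(d\nu)\ra 0 .$$
Let $\overline M$ be the saturation of $M$ in $N$. On $\TT^\circ$, both
$M$ and $\overline M$ coincide with $N_\L$.

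\begin{lemm}\label{sat}
The sheaf $\overline M$ is locally free. There is an effective divisor
$D\le\pi^*\Delta$ such that
$$\overline M/M\simeq\pi^*\cT\otimes\cO_D(D-\pi^*\Delta).$$
\end{lemm}

\proof We work at a point of $\pi^*\Delta$. Let $k$ be a nowhere vanishing
local vector field on $\s'$ such that $d\nu(k)$ is divisible by $\theta$,
and write $k$ also for the class of $(0,k)$ in $\tilde N$. This class does
not vanish along $\pi^*\Delta$. Indeed $(0,k)$ has zero image there in the
tangent space of $\PP^N\times\PP^N$, into which the tangent space of $\TT$
injects. The saturation of $\tilde N$ in $N$ is
$\tilde N+\cO\,k/\theta$, and its quotient by $\tilde N$ is $\pi^*\cT$.

Choose a local splitting $\tilde N=M\oplus M'$. Let $d$ be the greatest
common divisor of $\theta$ and of the coordinates of $k$ in
$\tilde N/M$. These functions define a divisor $D$. Write $k=k_0+dk_1$,
with $k_0\in M$ and $k_1\in M'$. The coordinates of $k_1$ have no common
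factor with $\theta/d$. So an element $w+ak/\theta$, with $w\in\tilde N$,
can have zero component in $M'$ only if $\theta/d$ divides $a$. Therefore
$$\overline M=M+\cO\,k_0/d .$$
Along $D$ we have $k_0=k\ne 0$, so $k_0$ is part of a frame of $M$, and
$\overline M$ is locally free. Finally $\overline M/M$ is the subsheaf of
$\pi^*\cT$ generated by $(\theta/d)(k/\theta)$. \qed

\begin{prop}\label{class}
On $\TT'$ we have
$$\ch(\overline M)=\ch(E_0)\,(e^h+e^\xi)+e^{h-\xi}+e^{2h-2\xi}.$$
\end{prop}

\proof By Lemma \ref{generic}, the saturated sheaf $\overline M$ contains
$N_0$ and the local sections $q_1,q_2$. As $N_0$ is a subbundle of $N$, it
is a subbundle of $\overline M$. So $\overline M/N_0$ is locally free of
rank two. The sections $q_1,q_2$ are independent in $N/N_0$ wherever
$z\notin E_0$. By Proposition \ref{vertex} this is so outside codimension
two, and hence they form a frame of $\overline M/N_0$.

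The section $q_1$ generates the image of $z$ in $(E/E_0)(\xi)$, and $q_2$
projects to a generator of the image of $z$ in $(E/E_0)(h)$. By (\ref{z}),
$\overline M/N_0$ is an extension of $\cO(2h-2\xi)$ by $\cO(h-\xi)$. \qed

\section{The octonionic bound}

\subsection{Proof of Theorem \ref{main}}

The Euler sequences of $X$, $\TT$ and $\PP\L$ give
$$\ch(T_\TT)=\ch(\hat T)(e^h+e^\xi)-2,\qquad
\ch(T_{\PP\L})=\ch(\L)e^h-1+\ch(T_{\s'}),$$
and $\ch(M)$ is the second class minus the first. Put
$f=\ch(\hat T)+\ch(E_0)$. Comparing with Proposition \ref{class}, we
obtain on $\TT'$
\begin{equation}\label{key}
f\,(e^h+e^\xi)=\ch(\L)e^h+\ch(T_{\s'})+1+\ch(\overline M/M)
-e^{h-\xi}-e^{2h-2\xi}.
\end{equation}

Let $k$ be a positive integer with $2k<\d$. The complement of $X^\circ$
misses $F_p$, so it has codimension greater than $k$ by Lemma
\ref{small}. The bundle $E_0$ extends to a coherent sheaf on $X$. By
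(\ref{BL}), $f$ is therefore a polynomial $f(h)$ in degrees at most $k$.

Let $\ell$ be the rank of $\L$, so that $\dim\s+1=\ell+2r$. We first
restrict (\ref{key}) to a general $F_p$. There $\xi=0$, $\overline M=M$,
and $h^k\ne 0$. Dividing by $1+e^h$, we get
\begin{equation}\label{zero}
f(h)\equiv\ell-e^h+\frac{2r}{1+e^h}\mod h^{k+1}.
\end{equation}

Next let $B\subset\TT$ be cut out by $\dim\s-1$ general hyperplanes in the
variable $p$, and $\d-k$ general hyperplanes in the variable $x$. It is
smooth and projective of dimension $k$. It is contained in $\TT'$, because
the complement of $\s'$ has codimension at least two and that of $X^\circ$
has codimension greater than $k$. On $B$ we have $\xi^2=0$ and
$\xi h^{k-1}\ne 0$.

The map $\pi$ sends $B$ to an irreducible curve $C\subset\s'$. So there
are rational numbers $\lambda$ and $\tau'$ such that, on $B$,
$$\ch(\L)=\ell+\lambda\xi,\qquad\ch(T_{\s'})+1=\ell+2r+\tau'\xi .$$
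The line bundle $\cT$ is trivial on the finite scheme $\Delta\cap C$. The
classes of $D$ and $\pi^*\Delta$ are multiples of $\xi$, by Lemma
\ref{small}. Hence Lemma \ref{sat} shows that on $B$
$$\ch(\overline M/M)=e^{D-\pi^*\Delta}-e^{-\pi^*\Delta}$$
is a multiple of $\xi$ as well.

In degree $j\le k$, the restriction of (\ref{key}) to $B$ is now a linear
relation between $h^j$ and $\xi h^{j-1}$. The coefficient of $h^j$
vanishes by (\ref{zero}), so the coefficient of $\xi h^{j-1}$ vanishes
too. This says that, for some constant $\tau$,
\begin{equation}\label{one}
f(h)\equiv(\lambda+1)e^h+2e^{2h}+\tau\mod h^k .
\end{equation}
We eliminate $f$ between (\ref{zero}) and (\ref{one}), using
$2/(1+e^h)=1-h/2+h^3/24+\cdots$. The first three derivatives at $h=0$ give
$$\begin{array}{rcll}
-r/2&=&\lambda+6&\quad\text{if }k\ge 2,\\
0&=&\lambda+10&\quad\text{if }k\ge 3,\\
r/4&=&\lambda+18&\quad\text{if }k\ge 4.
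\end{array}$$

If $\d\ge 7$ we may take $k=3$, and we find $\lambda=-10$ and $r=8$. The
Gauss map of $\s$ has rank $2r=16$. The base of the cone $\PP Z_x$ has
dimension $\dim Z_x-{\rm rank}\,G=\dim R_p/R_x=8$.

If $\d\ge 9$ we may take $k=4$, and the last equation gives $r=32$. This
is a contradiction, so $\d\le 8$. \qed

\rem For the Cayley plane, $\L$ has rank ten and carries a nondegenerate
quadratic form which does not vanish at $p$. Thus $c_1(\L)=-10\xi$, as the
computation predicts. The third equation does not apply, because
$b_8(\OO\PP^2)=2$.

\subsection{Examples}

The Severi varieties satisfy (L) with an empty vertex. So do the varieties
$v_2(\PP^a)$, $\PP^a\times\PP^b$ and $G(2,a)$ whenever their secant
varieties are degenerate, since their tangential projections are smooth.
If $X$ is one of these with $\d\ge 3$, its intersection with a general
hypersurface of degree at least two satisfies (L), and the vertex is a
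point.

Smoothness cannot be dropped. Let $A$ and $P$ be vector spaces with
nondegenerate quadratic forms, both denoted $q$, and let
$A\otimes P\ra P$ be a Clifford multiplication, so that $q(aw)=q(a)q(w)$.
Such a $P$ exists for every $A$. Let $X$ be the closure of the image of
$$(a,w)\mapsto(1:a:w:q(a):aw:q(w)).$$
Its tangential projection is the smooth quadric
$\{(\alpha:y:\beta)\mid\alpha\beta=q(y)\}$. So $X$ satisfies (L), and its
secant variety is degenerate with $\d=\dim A$. By Theorem \ref{main}, $X$
is singular when $\dim A>8$.

Landsberg raised in \cite{lan} the possibility that (L) holds for every
smooth $X$ whose secant variety is a degenerate hypersurface. This is not
quite the case, as (L) can be lost under an isomorphic projection. For the
general projection of $\PP^2\times\PP^3$ to $\PP^{10}$, the variety
$\PP Z_x$ is the dual of the cubic scroll in $\PP^4$. Its Gauss fibers are
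lines, and it is not a cone. Since $\d$ does not change under an
isomorphic projection, Theorem \ref{main} applies as soon as (L) holds
before or after such a projection. We know of no linearly normal smooth
variety for which it fails.

Without (L), Theorem \ref{barth} and Proposition \ref{exact} remain valid,
but $G/E_0$ has higher rank and is no longer generated by $z$. What is
missing for the general question is a substitute for Proposition
\ref{class}, that is, an independent computation of the Chern character of
this sheaf.

\end{document}
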